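\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\mN}{\mathsf{N}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\TM}{\mathfrak{M}}
\newcommand{\CC}{C^{\mathrm{C}}}
\newcommand{\CE}{C^{\mathrm{E}}}
\newcommand{\CN}{C^{\mathrm{NS}}}
\newcommand{\pg}{p_{\mathrm{g}}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\title{Virtual Signaling of CSIT via Entanglement Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a classical channel whose state is known to the transmitter, non-signaling (NS) assistance is known to be worth as much as revealing the state to the receiver. We ask how much of this gain quantum entanglement can deliver, and show that no algorithm can tell, even very roughly. From any Turing machine and any sufficiently large $\ell$ we construct a finite point to point memoryless channel with state, with classical capacity at most $25\log_2\ell$ and NS-assisted capacity $\ell$. If the machine halts, entanglement carries $\ell$ bits in one channel use without error. If it does not, the entanglement-assisted Shannon capacity is at most $25\log_2\ell$. This capacity therefore cannot be computed to within any constant factor, for causal or non-causal state information, although it has a single-letter formula. The result extends to $K$-user classical broadcast channels with arbitrary multipartite entanglement. Time division approximates their sum capacity to within a factor $K$. We prove that no algorithm achieves a factor $K/g(K)$ for any computable unbounded function $g$. Approximation to within a constant number of bits is impossible already for two-user semi-deterministic channels, whose classical and NS-assisted capacity regions are both known. Finally, commuting-operator entanglement can give exponentially more Shannon capacity than finite-dimensional entanglement.
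\end{abstract}

\section{Introduction}
Entanglement shared between the two ends of a classical memoryless channel does not change its capacity \cite{BSST}, and neither does any other non-signaling (NS) resource \cite{Matthews}. The picture is different when there is channel state information at the transmitter (CSIT). Yao and Jafar \cite{YJ} showed that the NS-assisted capacity is then the capacity with the state known at both ends, an effect they call \emph{virtual signaling of CSIT}. The resulting gain is unbounded for a single user, and approaches a factor $K$ for a $K$-user broadcast channel (BC) \cite{YJdof}. The NS-assisted capacity region of every BC has since been determined \cite{YJbc}.

NS correlations are studied largely as a tractable relaxation of quantum correlations. The question that motivates \cite{YJ}, and with which it closes, is how much of an NS gain is physically available. For a channel with state the classical, entanglement-assisted and NS-assisted capacities satisfy
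\begin{align}
\CC\le \CE\le \CN, \label{eq:sandwich}
\end{align}
and both ends are computable \cite{GP,YJ}. The middle term even has a single-letter formula \cite{Dupuis,Pereg}, with a quantum auxiliary system of unspecified dimension. Can that dimension be bounded? If not, can $\CE$ at least be located approximately within \eqref{eq:sandwich}? Is there a test that recognizes the channels on which a large NS gain has no quantum counterpart?

Several lines of work bear on these questions. Quek and Shor \cite{QS} converted nonlocal games into capacity gains for interference channels. Leditzky et al.\ \cite{LALS} did so for multiple access channels with entangled senders, and showed that exact attainment of the extreme sum rate by finite-dimensional strategies is undecidable. Yao and Jafar \cite{YJcausal} showed that entanglement can improve the capacity of a classical point to point channel with causal CSIT. Beigi and Gohari \cite{BG} studied the lack of dimension bounds for quantum auxiliary systems. For quantum channels, uncomputability has recently been shown for a one-shot zero-error assisted capacity \cite{BMZ} and for the quantum capacity \cite{Qcap}. Our subject is the ordinary Shannon capacity of a \emph{classical} channel with a single transmitter, and our results rule out multiplicative approximation.

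We consider two classes of channels. The first is the point to point channel with state. We construct channels for which the two ends of \eqref{eq:sandwich} are exponentially far apart, and for which it is as hard as the halting problem to tell which end $\CE$ is near (Theorem \ref{thm:state}). Either entanglement achieves virtual signaling of CSIT in full, or it achieves a vanishing fraction of it. All three questions above thus have negative answers. In particular, for every algorithmic method of proving converse bounds there is a channel on which the method cannot improve on $\CN$ at all, although $\CE$ is less than one percent of $\CN$ (Corollary \ref{cor:converse}).

The second class is the $K$-user BC. Following the viewpoint of \cite{YJ}, we let the signals of the earlier users act as the state of the next user. It then becomes undecidable whether entanglement is essentially useless or multiplies the sum capacity by a factor linear in $K$ (Theorem \ref{thm:bc}). The slope depends on the Turing machine. This suffices to show that the factor $K$ guaranteed by time division cannot be improved to $K/g(K)$ for any computable unbounded $g$ (Corollary \ref{cor:bc}).

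The source of undecidability is the theorem $\mathsf{MIP}^*=\mathsf{RE}$ of Ji et al.\ \cite{MIPRE}. That theorem bounds the probability of winning a game whose questions are drawn by a referee. A channel code has more freedom. It can correlate the receiver's knowledge with the state by binning, and in a BC it chooses the distribution of the state as well. Our main technical result (Lemma \ref{lem:entropy}) is an entropy inequality that withstands both. Unless the machine halts, the output of our channel retains almost all of the entropy of its state, up to the length of the output, for every input distribution and all quantum side information.

\section{Preliminaries}
\subsection{Notation}
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. Quantum systems are finite-dimensional except in Section \ref{sec:ext}. We write $H$ for von Neumann entropy, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $(\cdot)_+$ for the positive part of a Hermitian operator. Channels given to an algorithm have finite alphabets and rational probabilities.

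A joint state of a classical variable $Z\in\mathcal Z$ and a quantum system $A$ is a family of positive semidefinite operators $\rho_z$ whose sum is the state $\rho$ of $A$. We call $A$ classical if these operators are all diagonal. Let $\pg(Z\mid A)$ be the optimal probability of guessing $Z$ by measuring $A$, and let
\begin{align*}
\delta(Z\mid A)\triangleq\sum_z\big\|\rho_z-\rho/|\mathcal Z|\big\|_1
\end{align*}
be the distance from uniformity. We use the standard inequalities
\begin{align}
\delta(Z,Z'\mid A)\le\delta(Z\mid A)+\delta(Z'\mid Z,A),\qquad \pg(Z'\mid Z,A)\le|\mathcal Z|\,\pg(Z'\mid A). \label{eq:basic}
\end{align}

\subsection{Nonlocal games}
In a two-player game, questions $(q_1,q_2)$ are drawn from a rational distribution $\mu$, and a predicate accepts or rejects the answers $(a_1,a_2)$. The \emph{classical value} and the \emph{entangled value} are the suprema of the winning probability with shared randomness and with shared entanglement, respectively. A \emph{projection game} is one in which, for each pair of questions, the first player's answer leaves at most one winning answer for the second.

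\begin{fact}[$\mathsf{MIP}^*=\mathsf{RE}$ \cite{MIPRE}]\label{fact:mip}
An algorithm maps each Turing machine $\TM$ to a game with the following properties. If $\TM$ does not halt, the entangled value is at most $1/2$. If $\TM$ halts, there are projective measurements $\{P^{1,q}_a\}_a$ and $\{P^{2,q}_a\}_a$ on one finite-dimensional space such that, whenever $\mu(q_1,q_2)>0$, the operators $P^{1,q_1}_{a_1}$ and $P^{2,q_2}_{a_2}$ commute, and their product is zero for every rejected pair $(a_1,a_2)$.
\end{fact}
\noindent The last clause describes the perfect ``projective, consistent and commuting'' strategy constructed in \cite{MIPRE}, restricted to the support of its state. See also \cite[Thm.~1.1]{BCV}.

\begin{fact}[Parallel repetition \cite{DSV,Rao}]\label{fact:rep}
For every $\epsilon>0$ there is $\gamma>0$ such that, if a projection game has entangled value at most $1-\epsilon$, then its $N$-fold parallel repetition has entangled value at most $2^{-\gamma N}$. The same holds for the classical value.
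\end{fact}

\subsection{Two tools from quantum information theory}
\begin{fact}[Leftover hashing \cite{TSSR}]\label{fact:lhl}
Let $Q$ be classical. Let $F$ be a random function into $\mathcal Z$, independent of $(Q,A)$, with $\Pr(F(q)=F(q'))\le 1/|\mathcal Z|$ for all $q\ne q'$. Then
$\delta(F(Q)\mid F,A)\le\sqrt{|\mathcal Z|\,\pg(Q\mid A)}$.
\end{fact}

\begin{fact}[Frenkel's formula \cite{Frenkel}, in the form of \cite{HT}]\label{fact:frenkel}
For states $\rho,\sigma$, the relative entropy in bits is
\begin{align*}
D(\rho\|\sigma)=\log e\int_1^\infty\Big(\frac{\Tr(\rho-\lambda\sigma)_+}{\lambda}+\frac{\Tr(\sigma-\lambda\rho)_+}{\lambda^2}\Big)d\lambda .
\end{align*}
\end{fact}

\section{Problem Formulation I: Channel with State}
A channel with state is a pair $\mN=(\mN_{Y|XS},\mP_S)$. It is used memorylessly, with i.i.d.\ states that are independent of a uniform message $W$.

\subsection{Coding schemes and capacities}
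In an entanglement-assisted scheme, the transmitter and the receiver share an arbitrary bipartite state that is independent of $(W,S^n)$. The transmitter obtains $X^n$ by a measurement that depends on $(W,S^n)$. The receiver obtains $\hat W$ by a measurement of its share $B$ that depends on $Y^n$. The capacity $\CE(\mN)$ is the supremum of the rates achievable with vanishing error probability. The capacities $\CC(\mN)$ and $\CN(\mN)$ are defined in the same way, with shared randomness or an NS box in place of the shared state. It is known \cite{Dupuis,Pereg,YJ} that
\begin{align}
\CE(\mN)=\sup_{\rho_{SXA}}\big(I(A;Y)-I(A;S)\big),\qquad \CN(\mN)=\max_{\mP_{X|S}}I(X;Y\mid S), \label{eq:formulas}
\end{align}
where $\rho_{SXA}$ is classical on $(S,X)$ and has $S\sim\mP_S$. Restricting $A$ to be classical gives the Gelfand--Pinsker formula for $\CC(\mN)$.

\subsection{The channel associated with a Turing machine}\label{sec:channel}
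We first put Fact \ref{fact:mip} in a convenient form, with the transmitter and the receiver as the two players.

\begin{lemma}\label{lem:game}
From $\TM$ one can compute an integer $L\ge32$ and, for each integer $\ell\ge L$, a game of the following form. The transmitter gets a uniform $c\in\mathcal C$ and answers with $\alpha$ from a nonempty set $\mathcal A_c\subseteq\mathcal A$. For an independent uniform $j\in\mathcal J$, the receiver gets $j$ and $v(c,j)\in\mathcal V$. They win iff the receiver answers $\beta(\alpha,j)\in\mathcal B$. Here $v$ and $\beta$ are given functions, and
\begin{enumerate}[label=(\roman*),nosep]
\item $v(c,j)$ is uniform on $\mathcal V$ for each fixed $j$, and $2\log|\mathcal C|+8\ell\le L\ell$;
\item the classical value is at most $2^{-3\ell}$;
\item if $\TM$ halts, some entangled strategy wins with probability $1$;
\item if $\TM$ does not halt, the entangled value is at most $2^{-3\ell}$.
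\end{enumerate}
\end{lemma}
\noindent The proof is in Appendix \ref{app:game}. Given $\TM$ and $\ell$, define
\begin{align}
b\triangleq\lceil\log|\mathcal C|\rceil+6\ell,\qquad m\triangleq\log|\mathcal V|+\ell+b .
\end{align}
Note that $2^m$ is an integer. Since $|\mathcal V|\le|\mathcal C|$, we have $7\ell\le m\le L\ell$.

For any finite state alphabet $\mathcal S$ we now define a channel law $\mN[\mathcal S]$.
\begin{itemize}[leftmargin=*]
\item The \emph{input} is $X=(U,T)$. Here $U\in\{0,1\}^\ell$, and $T$ is a table with one entry $T_F\in\mathcal A$ for every function $F:\mathcal S\to\mathcal C$.
\item The \emph{noise} is $\Theta=(F,J,G,\Phi)$. Its components are independent and uniform over the functions $F:\mathcal S\to\mathcal C$, the elements $J\in\mathcal J$, the functions $G:\mathcal B\to\{0,1\}^\ell$, and the functions $\Phi:\mathcal S\to\{0,1\}^b$.
\item The channel sets $c=F(S)$. It sets $\alpha=T_F$ if $T_F\in\mathcal A_c$, and otherwise lets $\alpha$ be a fixed element of $\mathcal A_c$. The \emph{output} is $Y=(\Theta,Z)$, where
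\begin{align}
Z=\big(V,\ E,\ \Phi(S)\big),\qquad V=v(c,J),\qquad E=U\oplus G\big(\beta(\alpha,J)\big). \label{eq:channel}
\end{align}
\end{itemize}
Thus $Z$ has an alphabet of size $2^m$. The component $E$ is modeled on the fading dirt channel \cite[Example 1]{YJ}. The dirt is now the correct answer to a game, so a receiver that wins the game can remove it.

\subsection{Results: Entanglement-assisted capacity of a channel with state}
\begin{theorem}[All or nothing]\label{thm:state}
Let $\TM$ be a Turing machine and $\ell\ge L$. Let $\mN$ be the channel $\mN[\mathcal S]$ with the state uniform on $\mathcal S=[2^m]$. Then
\begin{align*}
\CC(\mN)\le25\log\ell,\qquad \CN(\mN)=\ell .
\end{align*}
If $\TM$ halts, then $\CE(\mN)=\ell$, and this rate is achieved with zero error in one channel use. If $\TM$ does not halt, then $\CE(\mN)\le25\log\ell$.
\end{theorem}
\noindent The proof is in Appendix \ref{app:state}. A scheme that treats each channel use separately is causal, and the converse covers non-causal schemes. So the statements about $\CE$ hold for causal CSIT as well.

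The converse rests on the following inequality.

\begin{lemma}[Preservation of entropy]\label{lem:entropy}
Let $\mathcal S$ be any finite set, and consider any state of $(S^n,X^n,A)$ that is classical on $(S^n,X^n)$. Let $(\Theta^n,Z^n)$ be the output of $n$ uses of $\mN[\mathcal S]$. Let $Z'_i=f(S_i,\Theta'_i)$, where $f$ takes at most $2^m$ values and the $\Theta_i'$ are i.i.d.\ and independent of everything else. If $\TM$ does not halt, or if $A$ is classical, then
\begin{align}
H(Z^n\mid\Theta^n,A)\ \ge\ H(Z'^n\mid\Theta'^n,A)-25\,n\log\ell . \label{eq:entropy}
\end{align}
\end{lemma}
\noindent The loss depends neither on $|\mathcal S|$ nor on the dimension of $A$, and $S^n$ may have any distribution. The details are in Appendix \ref{app:entropy}.

\medskip
\noindent(\emph{Proof Sketch}): Take $n=1$ and suppose that $S$ has about $t\le m$ bits of min-entropy given $A$. If $t\le b$, the hash $\Phi(S)$ alone retains these bits. If $t>b$, then $F(S)$ is almost uniform and independent of $A$, so the game is played fairly and $\beta$ cannot be guessed. Then $(V,E)$ is almost uniform, and $\Phi(S)$ retains the remaining bits. A general state is a superposition of parts with different values of $t$. We separate these parts at the level of amplitudes, and integrate over $t$ using Fact \ref{fact:frenkel}. \hfill\qed

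\begin{corollary}[No approximation]\label{cor:approx}
Fix any $r\ge1$. No algorithm returns, for every channel with state, a rational number between $\CE/r-r$ and $r\CE+r$.
\end{corollary}
\begin{proof}
We may take $r$ to be an integer. Given $\TM$, choose $\ell\ge L$ with $\ell/r-r>25r\log\ell+r$. The output of the algorithm on the channel of Theorem \ref{thm:state} would decide whether $\TM$ halts.
\end{proof}

\begin{corollary}[No converse method always improves on the NS bound]\label{cor:converse}
Suppose an algorithm, given a channel with state, lists finitely or infinitely many valid rational upper bounds on $\CE$. For every $\epsilon>0$ there is a channel with $\CE<\epsilon\,\CN$ on which every listed bound is at least $\CN$.
\end{corollary}
\begin{proof}
We may take $\epsilon$ to be rational. Given $\TM$, choose $\ell\ge L$ with $25\log\ell<\epsilon\ell$, and run the algorithm on the channel of Theorem \ref{thm:state}. If $\TM$ halts, no bound below $\ell$ appears. If such a bound appeared for every machine that does not halt, these machines would be recursively enumerable, which they are not.
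\end{proof}

\begin{corollary}[No dimension bound]\label{cor:dim}
Fix $\epsilon>0$. There is no computable function $d(\mN)$ such that auxiliary systems $A$ of dimension $d(\mN)$ in \eqref{eq:formulas} always attain at least $\epsilon\,\CE(\mN)$.
\end{corollary}
\begin{proof}
For a given dimension, the maximum in \eqref{eq:formulas} can be computed to within one bit by searching a finite net of states, since entropy has an explicit modulus of continuity. This would contradict Corollary \ref{cor:approx}.
\end{proof}

\section{Problem Formulation II: $K$-User Broadcast}
\subsection{Coding schemes and sum capacity}
A $K$-user BC $\mN_{Y_1\cdots Y_K|X}$ carries independent uniform messages $W_1,\dots,W_K$, with $W_k$ intended for User $k$. An entanglement-assisted scheme may use any $(K+1)$-partite state that is independent of the messages. We write $B_k$ for the share of User $k$. The classical, entanglement-assisted and fully NS-assisted sum capacities are denoted $\CC_\Sigma$, $\CE_\Sigma$ and $\CN_\Sigma$.

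Let $C_{\max}$ be the largest of the $K$ single-user capacities. It is computable, and it is the sum rate of time division. Assistance does not increase the capacity of a single user, so
\begin{align}
C_{\max}\le\CC_\Sigma\le\CE_\Sigma\le\CN_\Sigma\le K\,C_{\max}. \label{eq:tdma}
\end{align}

Given $\TM$, $\ell$ and $K$, define a BC with input $X=(X_1,\dots,X_K)$ as follows. User $1$ receives $Y_1=X_1\in\mathcal X_1\triangleq[2^m]$. For $k\ge2$, User $k$ receives the output $Y_k=(\Theta_k,Z_k)$ of $\mN[\mathcal X_1\times\cdots\times\mathcal X_{k-1}]$ with state $(X_1,\dots,X_{k-1})$ and input $X_k=(U_k,T_k)$. This defines the alphabets $\mathcal X_k$ recursively. The noises of different users are independent.

\subsection{Results: Entanglement-assisted $K$-user BC}
\begin{theorem}\label{thm:bc}
For every $\TM$, $\ell\ge L$ and $K\ge2$, this BC satisfies
\begin{align*}
m\le\CC_\Sigma\le m+25(K-1)\log\ell,\qquad \CN_\Sigma\ge m+(K-1)\ell .
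\end{align*}
Moreover,
\begin{align*}
\TM\text{ halts}\quad&\Longrightarrow\quad\CE_\Sigma\ge m+(K-1)\ell,\\
\TM\text{ does not halt}\quad&\Longrightarrow\quad\CE_\Sigma\le m+25(K-1)\log\ell .
\end{align*}
For $K=2$ the BC is semi-deterministic, and $\CN_\Sigma=m+\ell$.
\end{theorem}
\noindent The proof is in Appendix \ref{app:bc}. The scheme uses only bipartite states, one between the transmitter and each user. The converse allows any multipartite state.

\begin{corollary}[Time division is essentially the best computable approximation]\label{cor:bc}
Let $g:\mathbb N\to\mathbb N$ be computable and unbounded. No algorithm returns, for every $K$ and every $K$-user BC, a rational number $\hat C$ with
\begin{align*}
\frac{g(K)}{K}\,\CE_\Sigma\le\hat C\le\CE_\Sigma .
\end{align*}
\end{corollary}
\begin{proof}
Given $\TM$, compute $L$ and find $K\ge2$ with $g(K)>2L$. Choose $\ell\ge L$ with $25K\log\ell\le\ell$. If $\TM$ does not halt, then $\hat C\le\CE_\Sigma\le2m\le2L\ell$. If $\TM$ halts, then $\CE_\Sigma\ge K\ell$, so $\hat C\ge g(K)\ell>2L\ell$.
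\end{proof}

\begin{corollary}[Semi-Det]\label{cor:sd}
No algorithm computes $\CE_\Sigma$ to within a fixed additive constant for all two-user semi-deterministic BCs.
\end{corollary}
\noindent This follows by taking $K=2$ and $\ell$ large. For this class the classical capacity region \cite{NIT} and the NS-assisted capacity region \cite[Cor.~1]{YJ} both have computable single-letter descriptions.

\begin{remark}\label{rem:L}
We do not determine the best computable approximation ratio for a fixed $K$. For large $\ell$ the gap in Theorem \ref{thm:bc} is at least about $1+(K-1)/L$, and $L$ depends on $\TM$ through the question distribution in Fact \ref{fact:mip}. Games with questions of constant size \cite{NZ} are the natural starting point for making $L$ an absolute constant.
\end{remark}

\section{Extension: Commuting-Operator Entanglement}\label{sec:ext}
In the commuting-operator model the parties act on one Hilbert space, possibly of infinite dimension, and measurements of different parties commute. This model yields more correlations than limits of finite-dimensional strategies do \cite{MIPRE}. Our last theorem shows that the difference can be exponentially large in terms of Shannon capacity.

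\begin{theorem}\label{thm:co}
For all sufficiently large $\ell$ there is a classical channel with state for which $\CE\le25\log\ell$, while a commuting-operator scheme sends $\ell=\CN$ bits in one use with zero error.
\end{theorem}
\begin{proof}
We use the self-reference argument of \cite{MIPRE}. The commuting-operator value of a game is attained, and it is the limit of a computable decreasing sequence of upper bounds \cite{NPA}. By the recursion theorem there is a machine $\TM$ that constructs its own one-copy projection game (Appendix \ref{app:game}), and halts iff one of these bounds is less than $1$. If $\TM$ halted, that game would have a perfect entangled strategy, a contradiction. So $\TM$ does not halt, and Theorem \ref{thm:state} gives $\CE\le25\log\ell$.

Since no bound falls below $1$, the one-copy game has a perfect commuting-operator strategy. Its tensor powers are perfect for the game of Lemma \ref{lem:game}. The scheme in Appendix \ref{app:state} then sends $\ell$ bits without error.
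\end{proof}

\section{Conclusion}
For a channel with CSIT, the classical and NS-assisted capacities are easy to evaluate, while the entanglement-assisted capacity between them cannot be approximated by any algorithm. A large NS gain may be entirely quantum or almost entirely beyond quantum, and no general test separates the two cases. The NS bound is thus, in the worst case, as good as any computable converse. Our channels have very large alphabets, so this leaves room for a complete analysis of specific wireless models. Two further questions remain. One is whether the factor $K$ in \eqref{eq:tdma} is exactly the threshold of computability for each $K$. The other is whether uncomputability persists when the alphabets are fixed.

\appendix
\section{Proof of Lemma \ref{lem:game}}\label{app:game}
Start from the game of Fact \ref{fact:mip}. We make three computable adjustments, each of which preserves the conclusions of that fact.

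First, we may assume that the classical value is at most $1/2$. This value is computable, and if it exceeds $1/2$ then $\TM$ halts. In that case substitute one fixed game that comes from a halting machine and has classical value at most $1/2$. Such a game exists, since otherwise the classical value would decide halting.

Second, we may assume that every question pair in the support of $\mu$ has an accepted answer pair. Otherwise $\TM$ does not halt. In that case substitute the game in which the questions are independent uniform bits and the second player must output $q_1$. Both of its values are $1/2$.

Third, we may assume that each question is uniform on a set $\mathcal Q$. To see this, write $(q_1,q_2)$ as a function of a uniform element of a finite set $\mathcal Q$, and give player $j$ an independently chosen uniform preimage of $q_j$ in $\mathcal Q$. Each player could have sampled this preimage locally, so the values do not change.

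Write the resulting question pair as $(q_1(c),q_2(c))$, with $c$ uniform on a finite set $\mathcal C_0$. The \emph{one-copy projection game} is the usual oracularization. The transmitter gets $c$ and answers with an accepted pair $\alpha=(a_1,a_2)$. The receiver gets a uniform $j\in\{1,2\}$ together with $q_j(c)$, and must answer $a_j$.

If $\TM$ halts, let the players share a maximally entangled state. The transmitter measures the transposes of the projections $P^{1,q_1}_{a_1}P^{2,q_2}_{a_2}$, and the receiver measures $\{P^{j,q_j}_a\}_a$. They always win.

Classically, the receiver's answers define a strategy for the original game, which is rejected with probability at least $1/2$. Whenever it is rejected, it differs from $\alpha$ for at least one $j$. So the one-copy projection game has classical value at most $3/4$.

Now suppose that $\TM$ does not halt, and that an entangled strategy loses the one-copy projection game with probability $\epsilon$. We may take the receiver's measurements to be projective. Let $\rho$ be the receiver's reduced state, and regard $\psi=\rho^{1/2}$ as a bipartite unit vector. Play the original game on $\psi$, with player $1$ applying the receiver's measurement for $(1,q_1)$ by right multiplication, and player $2$ applying the measurement for $(2,q_2)$ by left multiplication.

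Fix $c$, and call these two measurements $\{P_a\}$ and $\{Q_{a'}\}$. The answers $(a,a')$ have probability $\|Q_{a'}\psi P_a\|_2^2$. The transmitter's measurement induces a decomposition $\rho=\sum_\alpha\rho_\alpha$ over accepted pairs $\alpha=(a_1,a_2)$. Put
\begin{align*}
\epsilon_1=\sum_\alpha\Tr\rho_\alpha(I-P_{a_1}),\qquad\epsilon_2=\sum_\alpha\Tr\rho_\alpha(I-Q_{a_2}).
\end{align*}
The map $\rho\mapsto\Tr(P\rho^{1/2}P\rho^{1/2})$ is concave \cite{Lieb} and homogeneous of degree one, so it is superadditive. Hence
\begin{align*}
\sum_a\Tr(P_a\psi P_a\psi)\ge\sum_\alpha\|P_{a_1}\rho_\alpha^{1/2}P_{a_1}\|_2^2\ge1-2\epsilon_1,
\end{align*}
which gives $\sum_a\|\psi P_a-P_a\psi\|_2^2\le4\epsilon_1$. Next, measuring $\{P_a\}$ and then $\{Q_{a'}\}$ on $\rho$ gives a rejected pair only if the outcome differs from $\alpha$. Therefore
\begin{align*}
\sum_{(a,a')\text{ rejected}}\|Q_{a'}P_a\psi\|_2^2\le\epsilon_1+\sum_\alpha\|(I-Q_{a_2})P_{a_1}\rho_\alpha^{1/2}\|_2^2\le3\epsilon_1+2\epsilon_2 .
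\end{align*}
Given $c$, the original game is thus lost with probability at most $2\cdot4\epsilon_1+2(3\epsilon_1+2\epsilon_2)\le14(\epsilon_1+\epsilon_2)$. The average of $\epsilon_1+\epsilon_2$ over $c$ is $2\epsilon$. So $28\epsilon\ge1/2$, and the one-copy projection game has entangled value at most $1-1/56$.

Finally, fix a rational $\gamma$ that is valid in Fact \ref{fact:rep} for $\epsilon=1/56$. Repeat the one-copy projection game $N=\lceil3\ell/\gamma\rceil$ times in parallel, so that $\mathcal C=\mathcal C_0^N$, $\mathcal J=\{1,2\}^N$ and $\mathcal V=\mathcal Q^N$. Properties (ii)--(iv) follow. Property (i) holds for any integer $L\ge32$ with $L\ge2\lceil3/\gamma\rceil\log|\mathcal C_0|+8$. \hfill\qed

\section{Proof of Lemma \ref{lem:entropy}}\label{app:entropy}
Throughout, either $\TM$ does not halt or $A$ is classical. In the second case all operators constructed below are diagonal, so every state and strategy that arises is again classical. Set $h\triangleq\lceil2\log m\rceil$. Since $m\le\ell^2$ and $\ell\ge32$,
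\begin{align}
h\le4\log\ell+1\le\ell . \label{eq:h}
\end{align}

\subsection{States with a min-entropy guarantee}
\begin{lemma}\label{lem:flat}
Consider one use of $\mN[\mathcal S]$ on a state of $(S,X,A)$ with $\pg(S\mid A)\le2^{-t}$, where $2h\le t\le m$. Then there is a function $Z_0$ of $Z$, with an alphabet of size at least $2^{t-2h-1}$, such that $\delta(Z_0\mid\Theta,A)\le4\cdot2^{-h}$.
\end{lemma}
\begin{proof}
If $t\le b$, let $Z_0$ be the first $\lfloor t-2h\rfloor$ bits of $\Phi(S)$ and apply Fact \ref{fact:lhl}.

Assume now that $t>b$. By Fact \ref{fact:lhl},
\begin{align}
\delta(F(S)\mid F,A)\le\sqrt{|\mathcal C|2^{-b}}\le2^{-3\ell}. \label{eq:fair}
\end{align}
By Lemma \ref{lem:game}(i), it follows that $\delta(V\mid F,J,A)\le2^{-3\ell}$. We claim that $\beta=\beta(\alpha,J)$ satisfies
\begin{align}
\pg(\beta\mid V,F,J,A)\le4\cdot2^{-3\ell}. \label{eq:guess}
\end{align}

To prove this, fix $F$. Let $\rho_{c,\alpha}$ be the operators on $A$ that describe the pair $(c,\alpha)$ computed by the channel. Put $\rho_c=\sum_\alpha\rho_{c,\alpha}$ and $\rho=\sum_c\rho_c$. We can write $\rho_{c,\alpha}=\rho_c^{1/2}\Lambda^c_\alpha\rho_c^{1/2}$ for a POVM $\{\Lambda^c_\alpha\}_{\alpha\in\mathcal A_c}$. Let $\{M^{j,v}_\beta\}_\beta$ be the guessing measurements. For a family of operators $\psi=(\psi_c)_c$, define
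\begin{align*}
\Omega(\psi)\triangleq\Ex_J\sum_{c,\alpha}\Tr\Big(\psi_c^\dagger\,M^{J,v(c,J)}_{\beta(\alpha,J)}\,\psi_c\,\Lambda^c_\alpha\Big).
\end{align*}
This is a quadratic form with $0\le\Omega(\psi)\le\sum_c\|\psi_c\|_2^2$. At $\psi_c=\rho_c^{1/2}$ it equals the probability of guessing $\beta$. At $\psi^0_c=(\rho/|\mathcal C|)^{1/2}$ it equals the winning probability of a strategy for the game of Lemma \ref{lem:game}, namely the one with shared vector $\rho^{1/2}$ and measurements $\Lambda$ and $M$. So $\Omega(\psi^0)\le2^{-3\ell}$. By the Powers--St{\o}rmer inequality $\|\sqrt P-\sqrt Q\|_2^2\le\|P-Q\|_1$,
\begin{align*}
\Omega(\psi)\le2\Omega(\psi^0)+2\Omega(\psi-\psi^0)\le2\cdot2^{-3\ell}+2\sum_c\big\|\rho_c-\rho/|\mathcal C|\big\|_1 .
\end{align*}
Averaging over $F$ and using \eqref{eq:fair} proves \eqref{eq:guess}.

Two distinct pairs $(u,\beta)$ collide under the map $(u,\beta)\mapsto u\oplus G(\beta)$ with probability at most $2^{-\ell}$. Guessing $(U,\beta)$ is no easier than guessing $\beta$. So Fact \ref{fact:lhl} and \eqref{eq:guess} give
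\begin{align*}
\delta(E\mid V,F,J,G,A)\le2\cdot2^{-\ell}.
\end{align*}

The pair $(V,E)$ has $2^{m-b}$ values, and $m-b\le b-5\ell$. Let $\Phi_0$ consist of the first $\lfloor t-2h-(m-b)\rfloor$ bits of $\Phi(S)$. This number lies between $0$ and $b$, by \eqref{eq:h} and $b<t\le m$. By \eqref{eq:basic}, $\pg(S\mid V,E,F,J,G,A)\le2^{m-b-t}$. Fact \ref{fact:lhl} then gives $\delta(\Phi_0\mid V,E,\Theta,A)\le2^{-h}$.

Take $Z_0=(V,E,\Phi_0)$. Its alphabet has the required size, and by \eqref{eq:basic},
\begin{align*}
\delta(Z_0\mid\Theta,A)\le2^{-3\ell}+2\cdot2^{-\ell}+2^{-h}\le4\cdot2^{-h}. \tag*{\qedhere}
\end{align*}
\end{proof}

\subsection{Arbitrary states, one channel use}
Let $n=1$. Since $\Theta'$ is independent of everything else, we may fix its value. So let $Z'=f(S)$, with its alphabet padded to size $2^m$. Let $\rho_\omega$, for $\omega=(s,x)$, be the operators that describe $(S,X,A)$. Restrict $A$ to the support of $\rho=\sum_\omega\rho_\omega$. Let $\rho'_{z'}$ be the operators that describe $(Z',A)$, and let $\rho^\Theta_z$ be those that describe $(Z,A)$ given $\Theta$. Define
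\begin{align*}
\varphi(t)\triangleq\Ex_\Theta\sum_z\Tr(\rho^\Theta_z-2^{-t}\rho)_+,\qquad\varphi_0(t)\triangleq\sum_{z'}\Tr(\rho'_{z'}-2^{-t}\rho)_+ .
\end{align*}
Both functions take values in $[0,1]$ and vanish for $t\le0$.

Apply Fact \ref{fact:frenkel} to $D(\rho_{Z'A}\,\|\,2^{-m}I\otimes\rho)=m-H(Z'\mid A)$, substituting $\lambda=2^{m-t}$ in the first term. The second term contributes between $0$ and $\log e<2$. Doing the same for $Z$, for each value of $\Theta$, we obtain
\begin{align}
H(Z'\mid A)\le m-\int_0^m\varphi_0(t)\,dt,\qquad H(Z\mid\Theta,A)\ge m-2-\int_0^m\varphi(t)\,dt . \label{eq:spectrum}
\end{align}
We will show that
\begin{align}
\sqrt{\varphi(t)}\le\sqrt{\varphi_0(t+5h)}+8\cdot2^{-h/2}\qquad\text{for }0\le t\le m-5h. \label{eq:shift}
\end{align}
Since $2^{-h/2}\le1/m$, this implies $\varphi(t)\le\varphi_0(t+5h)+16/m$. Integrating gives $\int_0^m\varphi\le\int_0^m\varphi_0+5h+16$. By \eqref{eq:spectrum} and \eqref{eq:h},
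\begin{align*}
H(Z'\mid A)-H(Z\mid\Theta,A)\le5h+18\le20\log\ell+23\le25\log\ell,
\end{align*}
which is \eqref{eq:entropy} for $n=1$. It remains to prove \eqref{eq:shift} for a fixed $t$.

\medskip
\noindent\emph{Splitting the state.} Define
\begin{align*}
\sigma=2^{-t-5h}\rho,\qquad\Delta_{z'}=(\rho'_{z'}-\sigma)_+,\qquad\Gamma_{z'}=\sigma(\sigma+\Delta_{z'})^{-1}.
\end{align*}
None of these depends on $\Theta$. Since $\rho'_{z'}\le\sigma+\Delta_{z'}$,
\begin{align}
\Gamma_{z'}\rho'_{z'}\Gamma_{z'}^\dagger&\le\sigma(\sigma+\Delta_{z'})^{-1}\sigma\le\sigma, \label{eq:unknown}\\
(I-\Gamma_{z'})\rho'_{z'}(I-\Gamma_{z'})^\dagger&\le\Delta_{z'}(\sigma+\Delta_{z'})^{-1}\Delta_{z'}\le\Delta_{z'} . \label{eq:known}
\end{align}

\noindent\emph{Trimming the test.} For each value of $\Theta$, let $P_z$ be the projector onto the positive eigenspaces of $\rho^\Theta_z-2^{-t}\rho$. Then
\begin{align*}
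\sum_z\Tr P_z\rho\le2^t\sum_z\Tr P_z\rho_z^\Theta\le2^t .
\end{align*}
Let $\Pi$ be the spectral projector of $\sum_zP_z$ for the eigenvalues that are at most $2^{t+h}$. Then
\begin{align}
\Tr\rho(I-\Pi)\le2^{-h},\qquad\sum_z\Pi P_z\Pi\le2^{t+h}I. \label{eq:trim}
\end{align}

\noindent\emph{Combining the two.} For $\omega=(s,x)$, abbreviate $\Gamma=\Gamma_{f(s)}$ and $P=P_{z(\omega,\Theta)}$, where $z(\omega,\Theta)$ is the value of $Z$. Then
\begin{align}
P\rho_\omega^{1/2}=P(I-\Pi)\rho_\omega^{1/2}+P\Pi(I-\Gamma)\rho_\omega^{1/2}+P\Pi\Gamma\rho_\omega^{1/2}. \label{eq:three}
\end{align}
We use the norm $(\Ex_\Theta\sum_\omega\|\cdot\|_2^2)^{1/2}$. The left side has squared norm at least $\varphi(t)$. The first term on the right has squared norm at most $2^{-h}$, by \eqref{eq:trim}. The second has squared norm at most $\sum_{z'}\Tr\Delta_{z'}=\varphi_0(t+5h)$, by \eqref{eq:known}. Let $p$ be the squared norm of the third. By the triangle inequality, \eqref{eq:shift} will follow from
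\begin{align}
p\le48\cdot2^{-h}. \label{eq:p}
\end{align}

Let $r=\sum_\omega\Tr\Gamma\rho_\omega\Gamma^\dagger$. By \eqref{eq:known} and the triangle inequality, $r\le4$. Also $p\le r$, so we may assume $r>2^{-h}$. Consider the normalized state of $(S,X,A)$ given by $\tilde\rho_\omega=\Gamma\rho_\omega\Gamma^\dagger/r$. In this state, \eqref{eq:unknown} gives
\begin{align*}
\pg(S\mid A)\le\pg(Z'\mid A)\le\frac{\Tr\sigma}{r}\le2^{-(t+4h)} .
\end{align*}
Lemma \ref{lem:flat} therefore supplies a function $Z_0$ of $Z$, with $|\mathcal Z_0|\ge2^{t+2h-1}$, such that $\delta(Z_0\mid\Theta,A)\le4\cdot2^{-h}$ in the state $\tilde\rho$.

Let $O_{z_0}$ be the sum of $\Pi P_z\Pi$ over all $z$ that map to $z_0$, and put $R_{z_0}=O_{z_0}(I+O_{z_0})^{-1}$. Then $0\le R_{z_0}\le I$, and $\sum_{z_0}R_{z_0}\le2^{t+h}I$ by \eqref{eq:trim}. The function $y\mapsto y/(1+y)$ is operator monotone, and it is at least $y/2$ on $[0,1]$. Hence $\Pi P_z\Pi\le2R_{z_0}$ whenever $z$ maps to $z_0$. It follows that
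\begin{align*}
p\le2r\,\Ex_\Theta\sum_\omega\Tr\big(R_{z_0(\omega,\Theta)}\,\tilde\rho_\omega\big)\le8\Big(\delta(Z_0\mid\Theta,A)+\frac{2^{t+h}}{|\mathcal Z_0|}\Big)\le8(4+2)2^{-h}.
\end{align*}
This proves \eqref{eq:p}.

\subsection{Many channel uses}
We use the hybrid argument that underlies the Csisz\'ar sum identity. For $0\le i\le n$, let
\begin{align*}
H_i\triangleq H(Z_1,\dots,Z_i,Z'_{i+1},\dots,Z'_n\mid\Theta^n,\Theta'^n,A).
\end{align*}
Let $A_i$ consist of $A$, the variables $Z_1,\dots,Z_{i-1}$ and $Z'_{i+1},\dots,Z'_n$, and all noise variables other than $\Theta_i$ and $\Theta'_i$. By the chain rule,
\begin{align*}
H_i-H_{i-1}=H(Z_i\mid\Theta_i,A_i)-H(Z'_i\mid\Theta'_i,A_i).
\end{align*}
The pair $(\Theta_i,\Theta_i')$ is independent of $(S_i,X_i,A_i)$, and $A_i$ is classical if $A$ is. So the case $n=1$ gives $H_i-H_{i-1}\ge-25\log\ell$. Summing over $i$ proves \eqref{eq:entropy}. \hfill\qed

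\section{Proof of Theorem \ref{thm:state}}\label{app:state}
Given $(S,\Theta)$, the only undetermined part of $Y$ is $E$. So $I(X;Y\mid S)\le\ell$, with equality for a uniform $U$ and a constant table. By \eqref{eq:formulas}, $\CN(\mN)=\ell$, and hence $\CE(\mN)\le\ell$.

Suppose that $\TM$ halts. For every function $F:\mathcal S\to\mathcal C$, let the parties share a separate copy of a perfect strategy for the game of Lemma \ref{lem:game}. The transmitter plays copy $F$ with question $F(S)$ and writes its answer into $T_F$. It sets $U$ equal to the $\ell$-bit message. The receiver reads $(F,J,V)$ from $Y$ and plays copy $F$ with question $(J,V)$. Every pair $(c,j)$ has positive probability in the game, so the receiver obtains $\beta(\alpha,J)$ with certainty. It then recovers $U=E\oplus G(\beta(\alpha,J))$. This works for every state alphabet and every value of the state.

For the converses, consider a sequence of schemes of rate $R$ with vanishing error, and put $A=(W,B)$. The transmitter's measurement does not affect the reduced state of $B$. So $W$, $B$ and $S^n$ are mutually independent, and in particular $H(S^n\mid A)=nm$. By Fano's inequality and data processing,
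\begin{align*}
nR-o(n)\le I(W;Y^n\mid B)\le I(A;Z^n\mid\Theta^n)\le nm-H(Z^n\mid\Theta^n,A).
\end{align*}
If $\TM$ does not halt, or if the scheme is classical, Lemma \ref{lem:entropy} applies with $Z'=S$. It gives $H(Z^n\mid\Theta^n,A)\ge nm-25n\log\ell$. Hence $R\le25\log\ell$. \hfill\qed

\section{Proof of Theorem \ref{thm:bc}}\label{app:bc}
Serving User $1$ alone shows that $\CC_\Sigma\ge m$. If $\TM$ halts, set $X_1=W_1$, and generate $X_2,\dots,X_K$ in turn by the scheme of Appendix \ref{app:state}, with message $W_k$ and state $(X_1,\dots,X_{k-1})$. This achieves the rates $(m,\ell,\dots,\ell)$ with zero error.

By \cite[Cor.~4]{YJ}, the fully NS-assisted capacity region does not change if each User $k$ is given $W_1,\dots,W_{k-1}$. With this side information, take $X_1=W_1$, $U_k=W_k$ and constant tables. User $k$ then knows its state and its table, so it can compute $\beta$ and recover $U_k$. Thus $\CN_\Sigma\ge m+(K-1)\ell$ for every $\TM$. For $K=2$, \cite[Cor.~1]{YJ} bounds the sum rate by $\max\big(H(Y_1)+I(X;Y_2\mid Y_1)\big)\le m+\ell$.

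For the converses, suppose that $\TM$ does not halt or that the scheme is classical. Put $Z_1=X_1$, let $\Theta_1$ be constant, and define
\begin{align*}
A_k\triangleq(B_1,\dots,B_K,W_{k+1},\dots,W_K),\qquad0\le k\le K .
\end{align*}
The joint reduced state of $B_1,\dots,B_K$ does not depend on the messages, so $W_k$ is independent of $A_k$. By Fano's inequality and data processing,
\begin{align*}
nR_k-o(n)\le I(W_k;Y_k^n\mid A_k)=H(Z_k^n\mid\Theta_k^n,A_k)-H(Z_k^n\mid\Theta_k^n,A_{k-1}).
\end{align*}
Sum over $k$ and regroup. Since $H(Z_K^n\mid\Theta_K^n,A_K)\le nm$ and $H(Z_1^n\mid A_0)\ge0$,
\begin{align*}
n\sum_{k=1}^KR_k-o(n)\le nm+\sum_{k=2}^K\Big(H(Z_{k-1}^n\mid\Theta_{k-1}^n,A_{k-1})-H(Z_k^n\mid\Theta_k^n,A_{k-1})\Big).
\end{align*}
In each channel use, $Z_{k-1}$ takes at most $2^m$ values. It is a function of $\Theta_{k-1}$ and of $(X_1,\dots,X_{k-1})$, which is the state of User $k$. By Lemma \ref{lem:entropy}, each term of the last sum is at most $25n\log\ell$. Hence $\sum_kR_k\le m+25(K-1)\log\ell$. \hfill\qed

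\end{document}
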